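\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb R}
\def\then{\Rightarrow}
\def\toto{\rightrightarrows}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{graph}

\begin{document}

\title{Poisson double structures via cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Bursztyn, Cabrera and del Hoyo that relate Poisson double groupoids, Poisson LA-groupoids and Poisson double algebroids by differentiation and integration. The failure of each compatibility condition is measured by a real-valued groupoid cocycle, whose derivative at the units measures the failure of the infinitesimal condition.
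\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Weinstein's {\em Poisson groupoids} \cite{We88} have Lie bialgebroids as their infinitesimal counterparts, by a theorem of Mackenzie and Xu \cite{MX94,MX00}. In a parallel development, Mackenzie studied manifolds with two compatible groupoid structures. Differentiating one of them gives an {\em LA-groupoid} \cite{Mac92}, and differentiating both gives a {\em double Lie algebroid} \cite{Mac00,Mac11}. The two theories meet in his {\em Poisson double groupoids} \cite{Mac99}. Bursztyn, Cabrera and del Hoyo \cite{PDS} constructed the two differentiation steps
$$
\begin{matrix}\text{Poisson double}\\ \text{groupoids}\end{matrix}
\quad\stackrel{\Lie}{\longrightarrow}\quad
\begin{matrix}\text{Poisson}\\ \text{LA-groupoids}\end{matrix}
\quad\stackrel{\Lie}{\longrightarrow}\quad
\begin{matrix}\text{Poisson double}\\ \text{algebroids}\end{matrix}
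$$
and proved an integration theorem for each. Their results have since been carried over to Manin triples \cite{Man2}, and quasi-Poisson variants have been studied by means of graded geometry \cite{AC}.

Each object above carries three structures, hence three pairwise compatibilities. At each step, two of these are covered by earlier theory. The content of the theorems is the third one, between the Poisson structure and the structure that is not being differentiated. For a Poisson LA-groupoid $(\Gamma,\pi)$, it is handled in \cite{PDS} by regarding $\pi^\sharp:T^*\Gamma\to T\Gamma$ as a morphism of LA-groupoids. This requires a version of Lie's second theorem for such morphisms, which is proved through dual relations and coisotropic subgroupoids. It also requires identifying $\Lie(T^*\Gamma)$ with $T^*\Lie(\Gamma)$, and $\Lie(T\Gamma)$ with $T\Lie(\Gamma)$, as double Lie algebroids.

\subsection*{Main results and structure of the paper}

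We prove both main theorems of \cite{PDS}, namely Theorems 5.5 and 5.8 there (Theorems~\ref{thm:PLA} and \ref{thm:PDG} below), from one elementary fact: {\em a cocycle on a source-connected Lie groupoid vanishes if its derivative at the units does}. It is applied to three functions.

\medskip
{\small
\begin{center}
\def\arraystretch{1.4}
\begin{tabular}{|c|c|}
\hline
Condition & Cocycle measuring its failure\\ \hline
$\pi$ is linear & $(\mu_\lambda)_*\pi-\lambda\pi$, with $\mu_\lambda$ the scalar multiplication\\ \hline
$(\Gamma,\Gamma^*)$ is a Lie bialgebroid & lowest-degree part of the defect in the Leibniz rule\\ \hline
a subgroupoid $S$ is coisotropic & restriction of $\pi$ to the conormal bundle of $S$\\ \hline
\end{tabular}
\end{center}
}
\medskip

The key point is the second row, which is Lemma~\ref{lem:defect}. Derivatives at the units are computed by rescaling coordinates. The proof needs no triple structures, no dual relations, no LA-groupoid structures on $T\Gamma$ or $T^*\Gamma$, and no Lie theory of morphisms of LA-groupoids. No result of \cite{PDS} is used. Beyond standard facts on VB-groupoids and Lie bialgebroids, we quote only the results labelled (I)--(III) below. Each of them concerns just two of the three structures, and all are also prerequisites in \cite{PDS}, where they give meaning to the statements.

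Several of the ideas have a history. Proving an identity by showing that its failure is multiplicative with zero derivative is the classical method for Poisson Lie groups \cite{LW}; see \cite{ILX} for groupoids. Viewing multiplicative tensors as cocycles on Whitney sums is due to Bursztyn, Cabrera and Drummond \cite{BC,BD}. Linearization by rescaling is standard, see e.g.\ \cite{FM,Smilde}. Mehta \cite{Mehta} described LA-groupoids through their differentials, and Man\c{c}ur \cite{Man1} uses the graph of the multiplication and its annihilator in a way related to Lemma~\ref{lem:defect}. For Theorem~\ref{thm:PDG} we keep the reduction to coisotropic subgroupoids found in \cite{PDS}, and simplify only the proof of the criterion that it leads to.

Section~\ref{sec:prelim} sets up the method and proves that criterion. Section~\ref{sec:main} contains the two theorems.

\section{Cocycles and Poisson structures}\label{sec:prelim}

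We write $G\toto M$ for Lie groupoids and $E\then P$ for Lie algebroids. Submanifolds are embedded, and manifolds of arrows need not be Hausdorff. Functions and sections may be only locally defined. A {\bf cocycle} on a Lie groupoid is a smooth real function $\tau$ on the arrows such that $\tau(v'v'')=\tau(v')+\tau(v'')$.

\subsection{VB-groupoids and dilations}

A {\bf VB-groupoid} over $G\toto M$ is a Lie groupoid $E\toto F$, where $E\to G$ and $F\to M$ are vector bundles and the structure maps are vector-bundle maps covering those of $G$. We use the following standard facts \cite[\S\S 11.2--11.3]{Mac05}, \cite[\S 3]{BCdH}. The source fibres of $E$ are affine bundles over those of $G$, so $E$ is source connected exactly when $G$ is. Whitney sums of VB-groupoids over $G$ are VB-groupoids. The dual $E^*$ is a VB-groupoid with units $\Ann(F)$, and its product satisfies
\begin{equation}\label{eq:dual}
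\<\xi'\xi'',e'e''\>=\<\xi',e'\>+\<\xi'',e''\>.
\end{equation}
Examples are $TG$, its dual $T^*G$ and, for a Lie subgroupoid $S\subset G$, the subgroupoid $\Ann(TS)\subset T^*G$, which is a VB-groupoid over $S$.

A chart $(x,y)$ from an open set $U\subset G$ onto $\R^m\times\R^n$ is {\bf adapted} if $M\cap U=\{y=0\}$. Its {\bf dilations} are the maps
$$
h_t(x,y)=(x,ty),\qquad t>0.
$$
We regard $\Lie(G)$ as the normal bundle of $M$ in $G$. Sending $p\in U$ to the normal velocity at $t=0$ of the curve $h_t(p)$ then identifies $U$ with $\Lie(G)|_{M\cap U}$.

On a VB-groupoid $E\toto F$ we always use adapted charts $(x,y;a,c)$ that cover an adapted chart of $G$ and are linear on the fibres. Thus $F=\{y=0,\,c=0\}$, and $h_t(x,y;a,c)=(x,ty;a,tc)$ is a vector-bundle automorphism. Adapted charts induce adapted charts on tangent bundles, Whitney sums and duals, and we write $h_t$ for all the resulting dilations. In the dual chart, $h_t(x,y;a^*,c^*)=(x,ty;ta^*,c^*)$, so that
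\begin{equation}\label{eq:pairing}
\<h_t\xi,h_te\>=t\,\<\xi,e\>.
\end{equation}
In other words, the dilation of $E^*$ is $t$ times the inverse transpose of the dilation of $E$.

\begin{lemma}\label{lem:cocycle}
Let $\tau$ be a cocycle on a source-connected Lie groupoid. Suppose that the units are covered by adapted charts in which $t^{-1}\tau(h_tv)\to 0$ as $t\to 0$, for every $v$. Then $\tau=0$.
\end{lemma}

\begin{proof}
A cocycle vanishes on the units, so the hypothesis says that $d\tau=0$ at every unit. A right translation changes $\tau$ by a constant, hence $d\tau$ vanishes along all source fibres. Each of these is connected and contains a unit.
\end{proof}

\subsection{Poisson groupoids}

A Poisson structure $\pi$ on $G\toto M$ is {\bf multiplicative}, and $(G,\pi)$ is a {\bf Poisson groupoid}, if the graph of the multiplication is coisotropic for $\pi\oplus\pi\oplus(-\pi)$. By \eqref{eq:dual}, the covectors $(\xi',\xi'',-\xi'\xi'')$ are conormal to this graph. So a multiplicative $\pi$, viewed as a function on $T^*G\oplus T^*G$, is a cocycle.

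In an adapted chart, put $\pi_t=t\,h_t^*\pi$. By \eqref{eq:pairing},
\begin{equation}\label{eq:pit}
\pi_t(\xi,\eta)=t^{-1}\pi(h_t\xi,h_t\eta).
\end{equation}
The components of $\pi_t$ are $t\{x_i,x_j\}\circ h_t$, $\{x_i,y_j\}\circ h_t$ and $t^{-1}\{y_i,y_j\}\circ h_t$. The cocycle $\pi$ vanishes on the units of $T^*G\oplus T^*G$, so $\{y_i,y_j\}=0$ on $M$. Hence $\pi_t$ extends smoothly to $t=0$.

The limit $\pi_0$ is the expression in the chart of the usual Poisson structure $\Lie(\pi)$ on $\Lie(G)$, the one dual to the conormal Lie algebroid of $M$ \cite{We88,MX94}. Equivalently, $\pi_t^\sharp=h_t^{-1}\circ\pi^\sharp\circ h_t$ converges to $\Lie(\pi^\sharp)$, which is the definition adopted in \cite{PDS}. (An overall sign in these conventions would affect nothing below.)

The next criterion is \cite[Prop.~2.4]{PDS}. The proof given here does not involve Lie's second theorem.

\begin{proposition}\label{prop:coiso}
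Let $S\toto N$ be a Lie subgroupoid of a Poisson groupoid $(G\toto M,\pi)$. If $S$ is coisotropic, then $\Lie(S)$ is coisotropic for $\Lie(\pi)$. The converse holds when $S$ is source connected.
\end{proposition}

\begin{proof}
The restriction $\tau$ of $\pi$ to $\Ann(TS)\oplus\Ann(TS)$ is a cocycle, and $S$ is coisotropic if and only if $\tau=0$. The source map fixes $M$ and sends $S$ to $N$, so $S$ and $M$ intersect cleanly in $N$. Hence $N$ is covered by adapted charts of $G$ in which $S$ is also a coordinate subspace \cite[Prop.~C.3.1]{Hor}. Such a chart identifies $S$ with $\Lie(S)$ and induces an adapted chart of $\Ann(TS)$. By \eqref{eq:pit},
$$
\pi_0(\xi,\eta)=\lim_{t\to0}t^{-1}\tau(h_t\xi,h_t\eta)\qquad\text{for }\xi,\eta\in\Ann(TS).
$$
This proves the first claim, and the converse follows from Lemma~\ref{lem:cocycle}.
\end{proof}

\subsection{Poisson algebroids}

Let $E\to P$ be a vector bundle with scalar multiplication $\mu_\lambda$. We call the sections of $\wedge^\bullet E^*$ {\bf forms}. The forms of degrees $0$ and $1$ are called {\bf generators}; they are the basic and the linear functions on $E$. A Lie-algebroid structure on $E$ is given by its differential $\delta$ on forms. A Poisson structure $\pi$ on $E$ is {\bf linear} if $(\mu_\lambda)_*\pi=\lambda\pi$ for all $\lambda\neq0$. In this case it is dual to a Lie-algebroid structure on $E^*$, and the Poisson bracket of generators extends to a Gerstenhaber bracket $[\cdot,\cdot]$ of degree $-1$ on forms.

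A {\bf Poisson algebroid} is a Lie algebroid $E\then P$ with a linear Poisson structure such that $(E,E^*)$ is a Lie bialgebroid, i.e., $\delta$ is a derivation of $[\cdot,\cdot]$ \cite{KS}. This is equivalent to $\pi^\sharp:T^*E\to TE$ being a Lie-algebroid morphism \cite[Thm.~6.2]{MX94}. So the condition is the vanishing of the {\bf defect}
$$
D(\alpha,\beta)=\delta[\alpha,\beta]-[\delta\alpha,\beta]+(-1)^{|\alpha|}[\alpha,\delta\beta].
$$
The operator $D(\alpha,\cdot)=[\delta,\ad_\alpha]-\ad_{\delta\alpha}$ is a derivation, and $D$ has the same graded skew-symmetry as the bracket. Thus $D$ is a biderivation of degree $0$. In particular it is local, and it is determined by its values on generators.

The first result that we quote is the Mackenzie--Xu correspondence \cite[Thm.~8.3]{MX94}, \cite[Thm.~4.1]{MX00}.

\begin{itemize}
\item[(I)] {\em If $(G,\pi)$ is a Poisson groupoid, then $(\Lie(G),\Lie(\pi))$ is a Poisson algebroid. If $G$ is source simply connected, every Poisson structure making $\Lie(G)$ a Poisson algebroid equals $\Lie(\pi)$ for a unique multiplicative Poisson structure $\pi$.}
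\end{itemize}

\section{Differentiation and integration}\label{sec:main}

\subsection{Poisson LA-groupoids}

Consider diagrams
$$
\begin{matrix}
\Gamma & \toto & A \\ \Downarrow & & \Downarrow\\ H & \toto & M,
\end{matrix}
\qquad\qquad
\begin{matrix}
\Omega & \Longrightarrow & A \\ \Downarrow & & \Downarrow\\ B & \Longrightarrow & M.
\end{matrix}
$$
The first is an {\bf LA-groupoid} if it is a VB-groupoid whose structure maps are Lie-algebroid morphisms. In particular, the graph of its multiplication is a Lie subalgebroid of $\Gamma^3\then H^3$. The second is a {\bf double Lie algebroid} if it is a double vector bundle whose Lie-algebroid structures satisfy Mackenzie's compatibility conditions \cite{Mac11}. These conditions enter only through the following result; see \cite[Thm.~3.14]{Mac99}, \cite{Mac00} and \cite[Prop.~5.3.4, Thm.~5.3.5]{BCdH}.

\begin{itemize}
\item[(II)] {\em For an LA-groupoid $\Gamma$, the linear Poisson structure $\pi_*$ on $\Gamma^*$ is multiplicative, and $\Omega=\Lie(\Gamma)$ is a double Lie algebroid with $B=\Lie(H)$. Its structure $\Omega\then B$ is dual to $\Lie(\pi_*)$ under the derivative of the pairing between $\Gamma^*$ and $\Gamma$. Conversely, if $\Omega$ is a double Lie algebroid and $\Omega\then A$ is integrable, then the source-simply-connected integration is an LA-groupoid that differentiates to $\Omega$.}
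\end{itemize}

Let us express $\Omega\then B$ in an adapted chart of $\Gamma$. By \eqref{eq:pairing}, the derivative of the pairing is the pairing itself. Since $\pi_*$ is linear, \eqref{eq:pairing} also shows that $t\,h_t^*\pi_*$ is the pullback of $\pi_*$ by the inverse transpose of the dilation of $\Gamma$. It is therefore dual to the differential
\begin{equation}\label{eq:deltat}
\delta_t=h_t^*\circ\delta\circ(h_t^*)^{-1}.
\end{equation}
Hence $\delta_t$ extends smoothly to $t=0$, and $\delta_0$ is the differential of $\Omega\then B$.

\begin{definition}[\cite{PDS}]
A {\bf Poisson LA-groupoid} is an LA-groupoid $\Gamma$ with a Poisson structure for which $\Gamma\toto A$ is a Poisson groupoid and $\Gamma\then H$ is a Poisson algebroid. A {\bf Poisson double algebroid} is a double Lie algebroid $\Omega$ with a Poisson structure for which both $\Omega\then A$ and $\Omega\then B$ are Poisson algebroids.
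\end{definition}

The defect is a differential operator rather than a tensor, but its part of lowest degree is always a tensor. To describe this part, consider the VB-groupoids $W_0=T^*H$ and $W_1=\Gamma^*$ over $H$. A generator $\alpha$ of degree $i$ defines a section $\bar\alpha$ of $W_i$, namely the de Rham differential $d\alpha$ if $i=0$, and $\alpha$ itself if $i=1$.

\begin{lemma}\label{lem:defect}
Let $\pi$ be a linear and multiplicative Poisson structure on an LA-groupoid $\Gamma$, with defect $D$. Let $i,j\in\{0,1\}$ and $k=i+j$, and suppose that $D$ vanishes on all pairs of generators of total degree less than $k$. Then
$$
\tau\big(\bar\alpha(p),\bar\beta(p),e_1,\dots,e_k\big)=D(\alpha,\beta)(e_1,\dots,e_k),
$$
where $|\alpha|=i$, $|\beta|=j$ and $e_1,\dots,e_k\in\Gamma_p$, defines a cocycle $\tau$ on the Whitney sum $V=W_i\oplus W_j\oplus\Gamma^{\oplus k}$.
\end{lemma}

\begin{proof}
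If $j=0$, then $D(\alpha,\beta)$ is a derivation in the function $\beta$. If $j=1$, it is $C^\infty(H)$-linear in $\beta$, because $D(\alpha,f)=0$ for every function $f$. In both cases its value at $p$ depends on $\beta$ only through $\bar\beta(p)$. The same holds for $\alpha$, so $\tau$ is a well-defined multilinear function.

Give $\Gamma^3\then H^3$ the product differential and the Poisson structure $\pi\oplus\pi\oplus(-\pi)$, and let $\hat D$ be the defect. On forms pulled back from the factors, $\hat D$ equals $D$, $D$ and $-D$ on the three factors, and it vanishes on pairs from different factors. Coordinates and local frames can be chosen among such pullbacks. So $\hat D$ also vanishes on pairs of generators of total degree less than $k$, and its tensor is $\tau\oplus\tau\oplus(-\tau)$.

Let $J$ be the ideal of forms on $\Gamma^3$ whose restriction to the graph of the multiplication is zero. The graph is a Lie subalgebroid, so $\delta J\subset J$. It is also coisotropic, and $J$ is locally generated by the basic and linear functions that vanish on it, so $[J,J]\subset J$. Therefore
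$$
\hat D(J,J)\subset J.
$$

Now take composable elements $v'=(\xi',\eta',e'_1,\dots,e'_k)$ and $v''=(\xi'',\eta'',e''_1,\dots,e''_k)$ of $V$. By \eqref{eq:dual}, the triple $(\xi',\xi'',-\xi'\xi'')$ annihilates the graph of the multiplication of $TH$ if $i=0$, and that of $\Gamma$ if $i=1$. So it is a value of $\bar\alpha$ for some $\alpha\in J$ of degree $i$. In the same way, $(\eta',\eta'',-\eta'\eta'')$ is a value of $\bar\beta$ for some $\beta\in J$ of degree $j$. Evaluate $\hat D(\alpha,\beta)\in J$ on the vectors $(e'_l,e''_l,e'_le''_l)$, which lie in the graph. The minus signs in the two triples cancel, and we obtain
$$
\tau(v')+\tau(v'')-\tau(v'v'')=0.\qedhere
$$
\end{proof}

\begin{proposition}\label{prop:main}
Let $\Gamma$ be an LA-groupoid, $\Omega=\Lie(\Gamma)$, and let $\pi$ be a multiplicative Poisson structure on $\Gamma\toto A$. If $(\Gamma\then H,\pi)$ is a Poisson algebroid, then so is $(\Omega\then B,\Lie(\pi))$. The converse holds when $\Gamma$ is source connected.
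\end{proposition}

\begin{proof}
We work in adapted charts of $\Gamma$. They cover its units and are identified with charts covering all of $\Omega$.

We first compare linearity. For $\lambda\neq 0$, the map $\mu_\lambda$ is a groupoid automorphism that commutes with $h_t$. So $\sigma=(\mu_\lambda)_*\pi-\lambda\pi$ is a cocycle on $T^*\Gamma\oplus T^*\Gamma$, and by \eqref{eq:pit} the function $t^{-1}\sigma\circ h_t$ converges to $(\mu_\lambda)_*\pi_0-\lambda\pi_0$. Thus $\Lie(\pi)$ is linear over $B$ if $\pi$ is linear over $H$, and Lemma~\ref{lem:cocycle} gives the converse when $\Gamma$ is source connected. We may now assume that both are linear.

Let $D_t$ be the defect of $(\delta_t,\pi_t)$. It depends smoothly on $t\geq0$, and $D_0$ is the defect of $(\Omega\then B,\Lie(\pi))$. For $t>0$, \eqref{eq:deltat} and $\pi_t=t\,h_t^*\pi$ give
\begin{equation}\label{eq:Dt}
D_t(\alpha,\beta)=t\,h_t^*D\big((h_t^*)^{-1}\alpha,(h_t^*)^{-1}\beta\big).
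\end{equation}
Hence $D=0$ implies $D_0=0$.

Conversely, suppose that $D_0=0$ and that $\Gamma$, hence $H$, is source connected. We show by induction on $k=0,1,2$ that $D$ vanishes on pairs of generators of total degree $k$. Given $i+j=k$, the induction hypothesis and Lemma~\ref{lem:defect} provide the cocycle $\tau$ on $V$. By \eqref{eq:pairing}, the section of $W_i$ defined by $(h_t^*)^{-1}\alpha$ has the value $t^{-1}h_t\bar\alpha(p)$ at $h_t(p)$, and similarly for $\beta$. So, for $v=(\bar\alpha(p),\bar\beta(p),e_1,\dots,e_k)$, equation \eqref{eq:Dt} reads
$$
D_t(\alpha,\beta)(e_1,\dots,e_k)=t^{-1}\tau(h_tv).
$$
The left side tends to zero as $t\to0$. Since $V$ is source connected, Lemma~\ref{lem:cocycle} gives $\tau=0$, which completes the induction. Thus $D=0$.
\end{proof}

\begin{theorem}[{\cite[Thm.~5.5]{PDS}}]\label{thm:PLA}
\leavevmode
\begin{enumerate}
\item For every Poisson LA-groupoid $(\Gamma,\pi)$, the pair $(\Lie(\Gamma),\Lie(\pi))$ is a Poisson double algebroid.
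\item Let $(\Omega,\pi_\Omega)$ be a Poisson double algebroid with $\Omega\then A$ integrable. Then its source-simply-connected integration is a Poisson LA-groupoid.
\end{enumerate}
\end{theorem}

\begin{proof}
In (1), $\Omega=\Lie(\Gamma)$ is a double Lie algebroid by (II), $\Omega\then A$ is a Poisson algebroid by (I), and $\Omega\then B$ is a Poisson algebroid by Proposition~\ref{prop:main}.

In (2), the integration $\Gamma\toto A$ is an LA-groupoid by (II), and by (I) it carries a multiplicative Poisson structure $\pi$ with $\Lie(\pi)=\pi_\Omega$. By the converse in Proposition~\ref{prop:main}, $(\Gamma\then H,\pi)$ is a Poisson algebroid.
\end{proof}

\subsection{Poisson double groupoids}

A diagram of Lie groupoids
$$
\begin{matrix}
\Sigma & \toto & G \\ \downdownarrows & & \downdownarrows\\ H & \toto & M
\end{matrix}
$$
is a {\bf double Lie groupoid} if the horizontal structure maps are morphisms of the vertical groupoids and the double source map $\Sigma\to G\times_MH$ is a surjective submersion. It is a {\bf Poisson double groupoid} \cite{Mac99} if $\Sigma$ has a Poisson structure that is multiplicative over both $G$ and $H$. Let $m_\Sigma$ be the horizontal multiplication, and let $\Lie$ denote vertical differentiation. The last result that we quote is from \cite{Mac92}.

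\begin{itemize}
\item[(III)] {\em The horizontally composable pairs of a double Lie groupoid form a Lie groupoid $\Sigma\times_G\Sigma\toto H\times_MH$, and $\Gamma=\Lie(\Sigma)$ is an LA-groupoid over $H\toto M$ with multiplication $m_\Gamma=\Lie(m_\Sigma)$.}
\end{itemize}

\begin{theorem}[{\cite[Thm.~5.8]{PDS}}]\label{thm:PDG}
\leavevmode
\begin{enumerate}
\item For every Poisson double groupoid $(\Sigma,\pi)$, the pair $(\Lie(\Sigma),\Lie(\pi))$ is a Poisson LA-groupoid.
\item Let $(\Gamma,\pi_\Gamma)$ be a Poisson LA-groupoid. Assume that the source-simply-connected integration $\Sigma$ of $\Gamma\then H$ is a double Lie groupoid differentiating to $\Gamma$, and that $\Sigma\times_G\Sigma\toto H\times_MH$ is source connected. Then $\Sigma$, with the Poisson structure integrating $\pi_\Gamma$, is a Poisson double groupoid.
\end{enumerate}
\end{theorem}

\begin{proof}
In both parts, by (I) and (III), we have a Poisson groupoid $(\Sigma\toto H,\pi)$ and an LA-groupoid $\Gamma=\Lie(\Sigma)$ such that $(\Gamma\then H,\Lie(\pi))$ is a Poisson algebroid. Only horizontal multiplicativity is in question.

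The graph $S=\gr(m_\Sigma)$ is a Lie subgroupoid of the Poisson groupoid $(\Sigma^3\toto H^3,\pi\oplus\pi\oplus(-\pi))$. It is isomorphic to $\Sigma\times_G\Sigma$, and $\Lie(S)=\gr(m_\Gamma)$. By definition, $\pi$ is multiplicative for $m_\Sigma$ if and only if $S$ is coisotropic, and $\Lie(\pi)$ is multiplicative for $m_\Gamma$ if and only if $\Lie(S)$ is coisotropic. So (1) and (2) are the two directions of Proposition~\ref{prop:coiso}.
\end{proof}

Applying the two theorems in succession takes a Poisson double groupoid to a Poisson double algebroid.

\begin{remark}
Simple connectivity is used only in (I) and (II), to produce the global structures. Once these are given, Propositions~\ref{prop:main} and \ref{prop:coiso} need only source connectedness. They therefore also prove the refinements stated in \cite[Rem.~5.6, Cor.~5.7, Rem.~5.9]{PDS}. \hfill $\diamond$
\end{remark}

\end{document}
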